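\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\half}{\tfrac12}
\newcommand{\toD}{\;\stackrel{d}{\longrightarrow}\;}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}
\pagestyle{plain}
\title{A short proof of Hough's limit theorems for an orthogonal and a symplectic family of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hough showed that $\log|L(1/2)|$ satisfies the upper bound in the Keating--Snaith conjecture for Hecke cusp forms of large weight and for the real characters $\chi_{8d}$, and that the full normal law follows from a hypothesis on the lowest zero. We deduce these results from one upper bound for a mollified mean square, by the maximum principle and Hurwitz's theorem, and we prove that bound directly. No zero-density estimate, sum over zeros, or asymptotic formula for a mollified moment is used. The argument compares $\log|L(1/2)|$ with a prime sum up to an error that is bounded in probability.
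\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Selberg \cite{selberg}, $\log|\zeta(\frac12+it)|$ is asymptotically Gaussian. Keating and Snaith \cite{keating_snaith} conjectured the same for central values in a family of $L$-functions, with mean and variance determined by the symmetry type of Katz and Sarnak \cite{katz_sarnak}. Hough \cite{hough} proved one half of this conjecture in two families, and the other half under a weak hypothesis on the zeros. We give a simpler proof of his results.

The first family, which is orthogonal, consists of the functions $L(s,f)$ with $f$ in the set $H_k$ of normalized Hecke eigen cusp forms of weight $k\equiv0\bmod4$ for $\mathrm{SL}_2(\zed)$. The second, which is symplectic, consists of the functions $L(s,\chi_{8d})$ with $d$ in the set $s(D)$ of odd squarefree integers in $(D/2,D]$. Following \cite{hough}, we write $L(s,*)$, or just $L(s)$, for a member of either family. Put
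\[
(C,\kappa)=(k^2,-\half)\quad\text{for }H_k,\qquad\qquad (C,\kappa)=(D,\half)\quad\text{for }s(D).
\]
The symbols $\Prob$ and $\E$ refer to the uniform measure on the family, limits are taken as $C\to\infty$, and $\log0=-\infty$. For $H_k$ it makes no difference below whether one normalizes by $\log\log C$ or by $\log\log k$.

Two of Hough's results are unconditional.

\begin{theorem}\label{upper_bound}
In both families, for each fixed real $A$,
\[
\Prob\left[\frac{\log|L(\frac12,*)|-\kappa\log\log C}{\sqrt{\log\log C}}>A\right]\le\frac1{\sqrt{2\pi}}\int_A^\infty e^{-u^2/2}\,du+o_A(1).
\]
In particular $\Prob[L(\frac12,f)<(\log k)^{-1/2+\epsilon}]\to1$ for each $\epsilon>0$.
\end{theorem}

\begin{theorem}\label{right_of_half}
Let $\sigma=\sigma(C)$ satisfy $\sigma\log C\to\infty$ and $\sigma\log C=o(\sqrt{\log\log C})$. Then in both families
\[
\frac{\log|L(\frac12+\sigma,*)|-\kappa\log\log C}{\sqrt{\log\log C}}\toD N(0,1).
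\]
\end{theorem}

For the third, let $\gamma_{\min}(*)$ be the least value of $|\Im\rho|$ over the non-trivial zeros $\rho$ of $L(s,*)$.

\begin{hypothesis}[Low-lying Zero Hypothesis]\label{hyp}
Whenever $y=y(C)\to\infty$,
\[
\Prob\left[\gamma_{\min}(*)<\frac{2\pi}{y\log C}\right]\to0.
\]
\end{hypothesis}

This is related to the Zero Density Conjecture of \cite{ils}. Writing the non-trivial zeros as $\frac12+i\gamma$, that conjecture asserts that
\begin{equation}\label{density}
\E\sum_\gamma\phi\Big(\frac{\gamma\log C}{2\pi}\Big)\to\int_{\bR}\phi(u)\Big(1-2\kappa\frac{\sin2\pi u}{2\pi u}\Big)du
\end{equation}
for every Schwartz function $\phi$ with compactly supported Fourier transform.

\begin{theorem}\label{conditional}
If Hypothesis \ref{hyp} holds in one of the two families, then in that family
\[
\frac{\log|L(\frac12,*)|-\kappa\log\log C}{\sqrt{\log\log C}}\toD N(0,1).
\]
This is the case, in particular, if the family satisfies the Riemann Hypothesis and \eqref{density}.
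\end{theorem}

The proof in \cite{hough} uses Selberg's formula for $\log L$ in terms of primes and zeros. The zeros are controlled by density estimates from \cite{conrey_sound,hough_density}, which rest on asymptotic formulae for twisted and mollified second moments.

Radziwi\l\l\ and Soundararajan later showed that a mollified mean value can replace the density estimate, both in one-sided bounds like Theorem \ref{upper_bound} \cite{rs_twists} and in Selberg's theorem \cite{rs_selberg}. This is the closest earlier work, and we take that idea from them. Their mollifier is built to imitate the exponential of a prime sum, and its effect is computed from an asymptotic formula for a twisted moment; see \cite{mcgoldrick} for a recent instance. When the central values are non-negative, as for $H_k$, their one-sided bound needs only a first moment. Lower bounds under the Riemann Hypothesis are given in \cite{rs_conditional,lesesvre_suriajaya}, and a function field version of Hough's results in \cite{darbar_lumley}.

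We use an ordinary smooth mollifier $M$, and prove only that $LM$ is bounded in mean square near $\frac12$. If $P$ is the prime sum, then $(LM)'$ and $(L'-P'L)M$ are of size $O(\log C)$ on average there, and they are very small far to the right. The maximum principle interpolates between these two facts. Integrating along the real axis then gives $LM\approx1$ and $\log L\approx P$ at $\frac12+R/\log C$, when $R$ is a large constant. In the remaining step to $\frac12$ we have a bounded holomorphic function on a fixed disc, and Hurwitz's theorem applies. This deduction is Section \ref{main_section}, and it may be read as soon as Proposition \ref{mean_square} has been stated.

Since only an upper bound is wanted, the mean square itself has a short proof, which we give in full in Section \ref{mean_section}. For real characters we drop the condition that $d$ be squarefree and bound the main terms in absolute value. For cusp forms we use the reproducing kernel of the space of cusp forms, and bound all the error terms trivially.

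Several other devices are borrowed. Convexity is used to carry a mean value away from the critical line by Heath-Brown \cite{heath_brown} and by Kowalski and Michel \cite{kowalski_michel}. The Fourier expansion of a smooth sieve weight is as in Green and Tao \cite[Appendix D]{green_tao}. The Poisson summation, and the division of the frequencies into squares and non-squares, are due to Soundararajan \cite{sound}. Integrating the kernel over two copies of the imaginary axis is the classical form of the relative trace formula of Ramakrishnan and Rogawski \cite{ramakrishnan_rogawski}, which Wei, Yang and Zhao \cite{wei_yang_zhao} have used to evaluate mollified moments at the central point.

\section{Background}

Throughout, $C$ is large, $\tau$ is the divisor function, and
\[
x=C^{1/200},\qquad \cL=\log x.
\]

\subsection{Coefficients, and orthogonality}
For $\Re s>1$ write
\[
L(s)=\sum_n\frac{\lambda_*(n)}{n^s},\qquad \frac1{L(s)}=\sum_n\frac{\mu_*(n)}{n^s},\qquad -\frac{L'}{L}(s)=\sum_n\frac{\Lambda_*(n)}{n^s}.
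\]
The coefficients are real. We have $|\lambda_*(n)|,|\mu_*(n)|\le\tau(n)$ and $|\Lambda_*(n)|\le2\Lambda(n)$, by Deligne's theorem in the case of $H_k$. The Hecke relations read $\lambda_f(m)\lambda_f(n)=\sum_{e|(m,n)}\lambda_f(mn/e^2)$.

\begin{lemma}\label{orthogonality}
For $n\ge1$,
\[
\E\,\lambda_f(n)=\frac{\delta_{n=\square}}{\sqrt n}+O\Big(\frac n{\sqrt C}\Big),\qquad
\E\,\chi_{8d}(n)=\delta_{n=\text{\rm odd }\square}\prod_{p|n}\frac p{p+1}+O\Big(\frac n{\sqrt C}\Big).
\]
\end{lemma}

\begin{proof}
The Eichler--Selberg trace formula \cite[Theorem 2]{zagier} states that
\[
\sum_{f\in H_k}\lambda_f(n)=\frac{k-1}{12}\frac{\delta_{n=\square}}{\sqrt n}-\sum_{t^2<4n}\frac{H(4n-t^2)\sin((k-1)\vartheta_t)}{\sqrt{4n-t^2}}-\frac12\sum_{ab=n}\Big(\frac{\min(a,b)}{\sqrt n}\Big)^{k-1},
\]
where $2\sqrt n\cos\vartheta_t=t$, $0<\vartheta_t<\pi$, and $H(m)\ll m$ is the Hurwitz class number. The last two sums are $O(n)$.

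For real characters we may take $n$ odd. Insert $\mu^2(d)=\sum_{a^2|d}\mu(a)$ and sum over $d/a^2$ by periods of length $2n$. This gives
\[
\sum_{d\in s(D)}\chi_{8d}(n)=\delta_{n=\square}\,\frac D4\prod_{p|n}\Big(1-\frac1p\Big)\sum_{(a,2n)=1}\frac{\mu(a)}{a^2}+O(n\sqrt D).
\]
In each case, divide by the formula for $n=1$.
\end{proof}

Expanding the squares and applying the lemma to pairs of distinct primes, we obtain, for any complex numbers $b_p$ and any $z\le x$,
\begin{equation}\label{variance}
\E\Big|\sum_{p\le x}\frac{b_p\lambda_*(p)}{\sqrt p}\Big|^2\ll\sum_{p\le x}\frac{|b_p|^2}p,\qquad\qquad
\E\Big|\sum_{p\le z}\frac{\lambda_f(p^2)}p\Big|^2\ll1.
\end{equation}

\subsection{Two summation formulae}
Let $\Phi\in C_c^\infty((0,\infty))$, and define the Schwartz function $\widetilde\Phi(u)=\int\Phi(v)(\cos2\pi uv+\sin2\pi uv)\,dv$. For odd $n$, Poisson summation gives
\begin{equation}\label{poisson}
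\frac1D\sum_{d\text{ odd}}\Big(\frac{8d}n\Big)\Phi\Big(\frac dD\Big)=\frac1{2n}\sum_{h\in\zed}(-1)^hG_h(n)\,\widetilde\Phi\Big(\frac{hD}{2n}\Big).
\end{equation}
The Gauss sum $G_h(n)$ is multiplicative in $n$. If $p^a\|h$ (with $a=\infty$ for $h=0$) and $b\ge1$, then
\begin{equation}\label{gauss}
G_h(p^b)=\begin{cases}
p^b-p^{b-1},& b\le a,\ b\text{ even},\\
-p^a,& b=a+1,\ b\text{ even},\\
\big(\frac{hp^{-a}}p\big)p^{a+1/2},& b=a+1,\ b\text{ odd},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
See \cite[Lemma 2.3 and the proof of Lemma 2.6]{sound}.

For cusp forms we use the kernel of the $\ell$th Hecke operator \cite[Theorem 1]{zagier}. For $z,z'$ in the upper half plane,
\begin{equation}\label{kernel}
\sum_{f\in H_k}\lambda_f(\ell)\frac{f(z)f(z')}{\langle f,f\rangle}=\frac{2^{k-3}(k-1)}\pi\,\ell^{\frac{k-1}2}\sum_{\substack{a,b,c,d\in\zed\\ad-bc=\ell}}(czz'+az+dz'+b)^{-k},
\end{equation}
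and the series converges absolutely and locally uniformly. The left side involves the harmonic weight
\[
w_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}=\frac{2\pi^2}{(k-1)L(1,\sym^2f)}.
\]

\subsection{Boundedness in probability}
A quantity $X_*$ is \emph{tight} if for each $\epsilon>0$ there is a $B$ such that $\Prob[|X_*|>B]\le\epsilon$ for all large $C$. A tight quantity divided by $\sqrt{\log\log C}$ tends to $0$ in probability, and so does not affect a limiting distribution.

The harmonic weight does no harm in a proof of tightness. To see this, put
\[
\varpi_f=\min\big(1,L(1,\sym^2f)^{-1}\big),\qquad\varpi_d=1.
\]

\begin{lemma}\label{tight}
If $\E[\varpi_*|X_*|]\ll1$ then $X_*$ is tight, and $B$ depends only on $\epsilon$ and the implied constant.
\end{lemma}

\begin{proof}
By Markov's inequality it is enough to show that $L(1,\sym^2f)$ is tight. The Rankin--Selberg series
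\[
Z(s)=\sum_n\frac{r(n)}{n^s}=\zeta(2s)\sum_n\frac{\lambda_f(n)^2}{n^s}=\zeta(s)L(s,\sym^2f)
\]
has non-negative coefficients, and its only pole is at $s=1$. The convexity bound gives $Z(s)\ll k|s|^2$ on $\Re s=\frac12$; see \cite[Chapter 5]{ik}. Moving the contour below to $\Re z=-\frac12$, we find
\begin{align*}
\sum_n\frac{r(n)}n\big(e^{-n/C^2}-e^{-n/C}\big)&=\frac1{2\pi i}\int_{(1)}Z(1+z)\Gamma(z)(C^{2z}-C^z)\,dz\\
&=L(1,\sym^2f)\log C+O(1).
\end{align*}
Since $r(p)=1+\lambda_f(p^2)\in[0,4]$, the left side is
\[
\ll Z\Big(1+\frac1{\log C}\Big)\ll\exp\Big(\sum_{p\le x}\frac{r(p)}p\Big)\ll(\log C)\exp\Big(\sum_{p\le x}\frac{\lambda_f(p^2)}p\Big).
\]
The last sum is tight by \eqref{variance}.
\end{proof}

\section{The distribution of the prime sum}

Define
\[
P(s)=\sum_{2\le n\le x}\frac{\Lambda_*(n)}{n^s\log n}.
\]
Its distribution is found by the usual method of moments, as in \cite[Section 3]{hough}.

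\begin{prp}\label{prime_sum}
We have
\[
\frac{P(\frac12)-\kappa\log\log C}{\sqrt{\log\log C}}\toD N(0,1).
\]
Moreover, uniformly for $\Re s\ge\frac12$ and $\sigma\ge0$,
\begin{equation}\label{P_derivative}
\E|P'(s)|^2\ll\cL^2,\qquad\qquad\E|P(\half+\sigma)-P(\half)|\ll\sigma\cL.
\end{equation}
\end{prp}

\begin{proof}
The proper prime powers contribute $O(\cL)$ to $P'(s)$, and \eqref{variance} handles the primes. This proves the first bound in \eqref{P_derivative}, and the second follows by integration.

In $P(\frac12)$ the cubes and higher powers of primes contribute $O(1)$. The squares contribute
\[
\sum_{p\le\sqrt x}\frac{\lambda_f(p^2)-1}{2p}\qquad\text{or}\qquad\sum_{p\le\sqrt x,\ p\nmid2d}\frac1{2p}.
\]
This differs from $\kappa\log\log C$ by a tight quantity, by \eqref{variance} in the first case and because $\E\sum_{p|2d}1/p\ll1$ in the second. Put $z=x^{1/\log\log C}$. By \eqref{variance}, the sum over $z<p\le x$ has mean square $O(\log\log\log C)$ and may be discarded.

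It remains to treat $\sum_{p\le z}\lambda_*(p)/\sqrt p$. Fix $m$ and expand the $m$th power. A product $\lambda_*(p_1)\cdots\lambda_*(p_m)$ is a sum of $O_m(1)$ coefficients $\lambda_*(n)$ with $n\le z^m=C^{o(1)}$, so the errors from Lemma \ref{orthogonality} total $o(1)$. The main term of its average vanishes if some prime occurs an odd number of times. It is $\prod_p(1+O(1/p))$, over the primes that occur, if each occurs exactly twice. The remaining tuples contribute $O_m((\log\log z)^{m/2-2})$. Hence the $m$th moment is $o(1)$ for odd $m$, and is asymptotic to $\frac{m!}{2^{m/2}(m/2)!}(\log\log C)^{m/2}$ for even $m$. After normalization these are the Gaussian moments.
\end{proof}

\section{The mollified mean square}\label{mean_section}

Fix a real function $V\in C_c^\infty((-1,1))$ equal to $1$ on $[0,\frac12]$, and put
\[
M(s)=\sum_n\frac{\mu_*(n)}{n^s}V\Big(\frac{\log n}{\cL}\Big).
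\]

\begin{prp}\label{mean_square}
Fix $R\ge1$. Let $\alpha,\beta$ be complex numbers with $|\Re\alpha|,|\Re\beta|\le R/\cL$, and put $T=2+|\alpha|\cL+|\beta|\cL$. Then
\[
\E\big[\varpi_*|L(\half+\alpha)M(\half+\beta)|^2\big]\ll e^{4|\alpha|}T^{O(1)},
\]
where the implied constants depend only on $R$.
\end{prp}

In this section constants may depend on $R$, and \emph{negligible} means $O_j(C^{-j})$ for every $j$.

\subsection{Reduction to a smooth sum}
Call a complex measure $\nu$ on a Euclidean space \emph{tame} if $\int(2+|\xi|)^j\,d|\nu|(\xi)\ll_jT^{O_j(1)}$ for every $j\ge0$. Products of tame measures are tame. If $\psi\in C_c^\infty(\bR)$ is fixed and $z$ is one of $\pm\alpha,\pm\beta$, then
\begin{equation}\label{fourier}
\psi\Big(\frac{\log y}{\cL}\Big)y^z=\int_{\bR}y^{i\xi/\cL}\,d\nu(\xi)\qquad(y>0)
\end{equation}
with $\nu$ tame. To see this, apply Fourier inversion to $\psi(u)e^{u\cL\Re z}$, each of whose derivatives is $O(1)$, and translate by $\cL\Im z$. The letter $\nu$ will denote a tame measure, not always the same one.

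Given $\xi=(\xi_1,\dots,\xi_4)$ and a prime $p$, we write $u_j=p^{i\xi_j/\cL}$ and $\theta_p=\min(1,|\xi|\log p/\cL)$. Then
\begin{equation}\label{mertens}
u_j=1+O(\theta_p),\qquad\qquad\sum_{p\le C^2}\frac{\theta_p}p\ll\log(2+|\xi|).
\end{equation}
The second bound follows from Mertens' estimates on splitting at $\log p=\cL/(2+|\xi|)$.

According to the family, define $g$, with Mellin transform $\tilde g(\alpha)=\int_0^\infty g(y)y^{\alpha-1}dy$, by
\begin{align*}
g(y)&=\frac{(2\pi y)^{k/2}e^{-2\pi y}}{\Gamma(k/2)},&\tilde g(\alpha)&=\frac{\Gamma(k/2+\alpha)}{(2\pi)^\alpha\Gamma(k/2)},\\
\text{or}\qquad g(y)&=\Big(\frac y{\sqrt d}\Big)^{1/2}e^{-\pi y^2/8d},&\tilde g(\alpha)&=\frac12\Big(\frac8\pi\Big)^{1/4}\Big(\frac{8d}\pi\Big)^{\alpha/2}\Gamma\Big(\frac14+\frac\alpha2\Big).
\end{align*}
In both cases $g(y)\ll e^{-y/\sqrt C}$ for $y\ge\sqrt C$, and $|\tilde g(it)|\le\tilde g(0)\ll1$ for real $t$. Also $|\tilde g(\alpha)|\gg e^{-2|\alpha|}$. This follows from Stirling's formula and the inequality $|\Gamma(a+it)|^2\ge\Gamma(a)^2/\cosh\pi t$, valid for $a\ge\frac12$.

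Let $F(y)=\sum_n\lambda_*(n)n^{-1/2}g(ny)$. This is a multiple of $y^{k/2}f(iy)$, or of $y^{1/2}\sum_n\chi_{8d}(n)e^{-\pi n^2y^2/8d}$. As in the classical proofs of the functional equation,
\[
F(1/y)=F(y),\qquad\qquad\tilde g(\alpha)L(\half+\alpha)=\int_0^\infty F(y)y^\alpha\frac{dy}y.
\]
Fix $\Omega\in C_c^\infty((-1,201))$ with $\Omega(u)+\Omega(-u)=1$ for $|u|\le200$, and put
\[
\varphi(y)=\Omega\Big(\frac{\log y}{\cL}\Big)y^\alpha,\qquad\qquad I(\alpha)=\int_0^\infty F(y)\varphi(y)\frac{dy}y.
\]
The function $\varphi$ is bounded and supported in $[1/x,Cx]$. The ranges $y>C$ and $y<1/C$ contribute negligibly to the integrals, so $\tilde g(\alpha)L(\frac12+\alpha)$ equals $I(\alpha)+I(-\alpha)$ up to a negligible error. It therefore suffices to prove
\begin{equation}\label{goal}
\E\big[\varpi_*|I(\alpha)M(\half+\beta)|^2\big]\ll T^{O(1)}.
\end{equation}
By \eqref{fourier},
\begin{equation}\label{def_W}
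I(\alpha)=\sum_n\frac{\lambda_*(n)}{\sqrt n}W(n),\qquad W(n)=\int_0^\infty g(ny)\varphi(y)\frac{dy}y=\int\tilde g\Big(\frac{i\xi}{\cL}\Big)n^{-i\xi/\cL}\,d\nu(\xi).
\end{equation}
The first expression for $W$ shows that $\sum_{n>N}|W(n)|$ is negligible, where $N=x^2\sqrt C=x^{102}$.

\subsection{Proof of \eqref{goal} for real characters}
Fix a real $U\in C_c^\infty((-1,103))$ equal to $1$ on $[0,102]$, and a non-negative $\Phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,1]$. We may insert the factor $U(\log n/\cL)$ in the sum in \eqref{def_W}. By Minkowski's inequality for the integral over $\xi$, it is then enough to show, for real $t$, that
\[
S=\frac1D\sum_{d\text{ odd}}\Phi\Big(\frac dD\Big)\bigg|\sum_m\frac{\chi_{8d}(m)}{m^{1/2+it}}U\Big(\frac{\log m}{\cL}\Big)\sum_a\frac{\mu(a)\chi_{8d}(a)}{a^{1/2+\beta}}V\Big(\frac{\log a}{\cL}\Big)\bigg|^2\ll T^{O(1)},
\]
where now $T=2+|t|\cL+|\beta|\cL$. We have used positivity to include the $d$ that are not squarefree.

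Expand the square as $\sum_nc(n)\chi_{8d}(n)/\sqrt n$, where $n=mm'aa'\le Dx^8$. By \eqref{poisson},
\[
S=\frac12\sum_{n\text{ odd}}\frac{c(n)}{n^{3/2}}\sum_{h\in\zed}(-1)^hG_h(n)\,\widetilde\Phi\Big(\frac{hD}{2n}\Big).
\]

\emph{Square $h$, including $h=0$.} Write $n=n_0n_1^2$ with $n_0$ squarefree. By \eqref{gauss}, $G_h(n)$ vanishes unless $h=(n_1j)^2$ with $j\ge0$ and $(j,n_0)=1$. For such $h$ its value is independent of $j$ and lies in $[0,n/\sqrt{n_0}]$. Furthermore
\[
\sum_{\substack{j\ge0\\(j,n_0)=1}}(-1)^j\,\widetilde\Phi\Big(\frac{j^2D}{2n_0}\Big)=\sum_{e|n_0}\mu(e)\sum_{j\ge0}(-1)^j\,\widetilde\Phi\Big(\frac{j^2e^2D}{2n_0}\Big)\ll\tau(n_0),
\]
since each alternating sum is bounded by the total variation of $\widetilde\Phi$. So the squares contribute
\begin{equation}\label{squares}
\ll\sum_{n\le C^2}\frac{|c(n)|\,\tau(n_0)}{\sqrt{nn_0}}.
\end{equation}
By \eqref{fourier}, $c(n)=\int_{\bR^4}c_\xi(n)\,d\nu(\xi)$, where $c_\xi$ is multiplicative and
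\[
\sum_{j\ge0}c_\xi(p^j)X^j=\frac{(1-u_3X)(1-u_4X)}{(1-u_1X)(1-u_2X)}=\Big(1+\frac{(u_1-u_3)X}{1-u_1X}\Big)\Big(1+\frac{(u_2-u_4)X}{1-u_2X}\Big).
\]
Thus $c_\xi(p^j)\ll j\theta_p$ for $j\ge1$. For $n=p^j$ we have $\sqrt{nn_0}=p^{\lceil j/2\rceil}$. Hence, by \eqref{mertens}, the sum \eqref{squares} is at most
\[
\int\prod_{p\le C^2}\Big(1+O\Big(\frac{\theta_p}p\Big)\Big)\,d|\nu|(\xi)\ll\int(2+|\xi|)^{O(1)}\,d|\nu|(\xi)\ll T^{O(1)}.
\]

\emph{Non-square $h$.} Fix $h$ and odd $m',a,a'$, and put $r=m'aa'$. We claim that
\begin{equation}\label{partial_sums}
\sum_{\substack{m\le Y\\m\text{ odd}}}\frac{G_h(mr)}{\sqrt{mr}}\ll h^2\tau(r)\sqrt Y.
\end{equation}
Write $m=m_1m_2$, where every prime factor of $m_1$ divides $h$ and $(m_2,h)=1$. By \eqref{gauss} the summand vanishes unless $m_1|h^2$ and $m_2$ is squarefree and prime to $r$. It then equals $\big(\frac{4h}{m_2}\big)G_h(m_1r)/\sqrt{m_1r}$, and $|G_h(m_1r)|\le\sqrt{|h|m_1r}$. The character $\big(\frac{4h}\cdot\big)$ is non-principal, so its partial sums are $O(|h|)$. Removing the two conditions on $m_2$ by M\"obius inversion, we see that its sum over $m_2$ is $O(|h|\tau(r)\sqrt Y)$. There are at most $\tau(h^2)\ll\sqrt{|h|}$ choices of $m_1$, and \eqref{partial_sums} follows.

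In $S$, the summand of \eqref{partial_sums} carries a bounded factor independent of $m$, and the weight
\[
\frac{m^{-it}}{mr}\,U\Big(\frac{\log m}{\cL}\Big)\widetilde\Phi\Big(\frac{hD}{2mr}\Big).
\]
This weight vanishes for $m\ge x^{103}$. Its derivative in $m$ is $O(Tx^{24}/(mh^4D))$, because $\widetilde\Phi(u),u\widetilde\Phi'(u)\ll u^{-4}$ and $mr\le Dx^8$. By partial summation and $\tau(r)\ll\sqrt x$, the sum over $m$ is $O(Tx^{76}/(h^2D))$. There are at most $x^{105}$ triples $(m',a,a')$, and $D=x^{200}$. So the non-square $h$ contribute $O(Tx^{-19})$ in all. \qed

\subsection{Proof of \eqref{goal} for cusp forms}
Here $k=x^{100}$, and $d$ denotes a matrix entry. Since $\varpi_f/|H_k|\ll w_f$, we may use the weights $w_f$. We first show that for $\ell\le x^2$,
\begin{equation}\label{twisted}
\sum_fw_f\lambda_f(\ell)|I(\alpha)|^2=\cL\int_{\bR^2}\frac{\eta_\xi(\ell)}{\sqrt\ell}\,d\nu(\xi)+O\Big(\frac{\ell^{5/2}}{\sqrt k}\Big),\qquad\eta_\xi(\ell)=\sum_{ab=\ell}a^{i\xi_1/\cL}b^{i\xi_2/\cL},
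\end{equation}
for some tame measure $\nu$ that is independent of $\ell$.

With $z=iy$ and $z'=iy'$, formula \eqref{kernel} becomes
\[
\sum_fw_f\lambda_f(\ell)F(y)F(y')=\frac{A_k}{\sqrt\ell}\sum_{ad-bc=\ell}K,\qquad K=\bigg(\frac{2\sqrt{\ell yy'}}{ay+dy'+i(cyy'-b)}\bigg)^k,
\]
where $A_k=2^{-k-1}\Gamma(k)/\Gamma(k/2)^2\asymp\sqrt k$. We integrate this against $\varphi(y)\overline{\varphi(y')}\,dy\,dy'/(yy')$. Writing $y=e^{v+u}$ and $y'=e^{v-u}$, we have
\[
|K|=\Big(1+\frac q{4\ell}\Big)^{-k/2},\qquad\qquad q=(ae^u-de^{-u})^2+(ce^v+be^{-v})^2.
\]
The matrices fall into four classes. The first two give the main term of \eqref{twisted}.

\emph{(i) $c=0$.} Sum over $b$ by the Lipschitz formula $\sum_{b\in\zed}(Y-ib)^{-k}=\frac{(2\pi)^k}{\Gamma(k)}\sum_{r\ge1}r^{k-1}e^{-2\pi rY}$. Before integration the result is $\ell^{-1/2}\sum_{r\ge1}r^{-1}\sum_{ad=\ell}g(ary)g(dry')$, with $a,d>0$. So this class contributes
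\[
\frac1{\sqrt\ell}\sum_{r\ge1}\frac1r\sum_{ad=\ell}W(ar)\overline{W(dr)}.
\]
The terms $r>N$ are negligible. The rest has the required form, by \eqref{def_W} and $\sum_{r\le N}1/r\ll\cL$.

\emph{(ii) $a=d=0$.} Now $K=(\cosh t)^{-k}$, where $e^{2t}=|c/b|yy'$. This class contributes
\[
\frac{4A_k}{\sqrt\ell}\sum_{\substack{bc=\ell\\b,c>0}}\int_0^\infty\!\!\int_{\bR}\varphi(y)\,\overline{\varphi\Big(\frac{be^{2t}}{cy}\Big)}\,\frac{dt}{(\cosh t)^k}\,\frac{dy}y.
\]
Expand the second $\varphi$ by \eqref{fourier}. The result has the required form, since $A_k\int(\cosh t)^{-k}dt\ll1$ and $\int|\varphi(y)|\,dy/y\ll\cL$.

\emph{(iii) $abcd\ne0$.} Let $m=\max(0,-ad)+\max(0,bc)$, which is the distance from $ad$ to $[0,\ell]$. With $e^{2u_0}=|d/a|$ and $e^{2v_0}=|b/c|$ we have
\[
\frac q4=m+|ad|\sinh^2(u-u_0)+|bc|\sinh^2(v-v_0)\ge m+(u-u_0)^2+(v-v_0)^2.
\]
In polar coordinates this gives
\[
\iint_{\bR^2}|K|\,du\,dv\le\frac{\pi\ell}{k/2-1}\Big(1+\frac m\ell\Big)^{1-k/2}.
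\]
Each value of $ad$ arises from $4\tau(|ad|)\tau(|ad-\ell|)\ll\ell+m$ matrices. So these integrals sum to $O(\ell^3/k)$, and this class contributes $O(\ell^{5/2}/\sqrt k)$.

\emph{(iv) $c\ne0$, and exactly one of $a,b,d$ is zero.} Let $j$ be the entry diagonally opposite the zero; the other two entries divide $\ell$. We claim that $q\ge\max(x^{-5},j^2/C^2)$ for $y,y'\in[1/x,Cx]$.

If $b=0$ then $q\ge c^2yy'\ge c^2/x^2$. If $a=0$ then $q\ge d^2y'/y$. This is at least $d^2/C^2$, and it is at least $x^{-5}$ if $y\le x^4$. If instead $y>x^4$, then $yy'\ge x^3\ge2|b|$, so that $q\ge(cyy'+b)^2/(yy')\ge1$. The case $d=0$ is symmetric. This proves the claim, and hence
\[
|K|\le\Big(1+\frac1{4x^7}\Big)^{1-k/2}\,\frac{4\ell C^2}{j^2}.
\]
This class is therefore negligible, and \eqref{twisted} is proved.

We now insert the mollifier. Regard the $\lambda_f(p)$ as indeterminates, so that the $\lambda_f(\ell)$ form a basis for the polynomials in them. Each $\mu_f(n)$ is $0$ or $\pm\lambda_f(n_1)$ for some $n_1|n$. The Hecke relations thus give
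\[
|M(\half+\beta)|^2=\sum_{\ell\le x^2}\mathfrak m(\ell)\lambda_f(\ell),\qquad\qquad\sum_\ell|\mathfrak m(\ell)|\ll x^2,
\]
so the error in \eqref{twisted} contributes $O(x^7/\sqrt k)=o(1)$. By \eqref{fourier} the same polynomial equals
\[
\int_{\bR^2}\prod_{p\le x}\Big(1-\frac{\lambda_f(p)u_3}{\sqrt p}+\frac{u_3^2}p\Big)\Big(1-\frac{\lambda_f(p)u_4}{\sqrt p}+\frac{u_4^2}p\Big)\,d\nu(\xi_3,\xi_4).
\]
As $\eta_\xi$ is multiplicative, we obtain $\sum_\ell\mathfrak m(\ell)\eta_\xi(\ell)/\sqrt\ell$ by writing $\lambda_f(p)^2=1+\lambda_f(p^2)$ in the factor at $p$, and then replacing $\lambda_f(p^j)$ by $\eta_\xi(p^j)p^{-j/2}$. That factor becomes
\[
1+\frac{u_3^2+u_3u_4+u_4^2-(u_1+u_2)(u_3+u_4)}p+O\Big(\frac1{p^2}\Big)=1-\frac1p+O\Big(\frac{\theta_p}p+\frac1{p^2}\Big).
\]
By \eqref{mertens}, the product over $p\le x$ is $\ll\cL^{-1}(2+|\xi|)^{O(1)}$. This cancels the factor $\cL$ in \eqref{twisted}, and integration over $\xi\in\bR^4$ gives \eqref{goal}. The proof of Proposition \ref{mean_square} is complete. \qed

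\section{Proof of main results}\label{main_section}

From here on the two families are treated together. Define
\[
J_1=(LM)',\qquad J_2=(L'-P'L)M,\qquad\Delta(\sigma)=\int_\sigma^\infty\big(|J_1(\half+u)|+|J_2(\half+u)|\big)\,du.
\]
As $s\to+\infty$ we have $LM\to1$, $L\to1$ and $P\to0$. Hence $|LM-1|\le\Delta(\sigma)$ on the ray $[\frac12+\sigma,\infty)$. If $\Delta(\sigma)\le\frac12$, it follows that $L$ has no zero on this ray, and that $|L'/L-P'|=|J_2/(LM)|\le2|J_2|$ there. Integrating, we find that $\Delta(\sigma)\le\frac12$ implies
\begin{equation}\label{comparison}
\half\le|(LM)(\half+\sigma)|\le\tfrac32,\qquad\qquad\big|\log|L(\half+\sigma)|-P(\half+\sigma)\big|\le2\Delta(\sigma).
\end{equation}

\begin{lemma}\label{decay}
Uniformly for $\sigma\ge0$ we have $\E[\varpi_*\Delta(\sigma)]\ll x^{-\sigma/5}$.
\end{lemma}

\begin{proof}
Let $J$ be $J_1$ or $J_2$. It is enough to show that $\E[\varpi_*|J(\frac12+u)|]\ll\cL x^{-u/5}$ for $u\ge0$.

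On the line $\Re z=0$ we have, for an absolute constant $A>0$,
\[
\E\big[\varpi_*|J(\half+z)|\big]\ll\cL\,e^{2|z|}(2+|z|\cL)^A.
\]
For $(LM)'$ and $L'M$ this follows from Proposition \ref{mean_square} with $R=1$, by Cauchy's formula on a circle of radius $1/\cL$. For $P'LM$ it follows from that proposition, \eqref{P_derivative} and the Cauchy--Schwarz inequality, since $\varpi_*\le1$.

The Dirichlet series of $LM-1$ and of $L'/L-P'$ are supported on $n>\sqrt x$. The same is therefore true of $J$, and its coefficients are $O(\sqrt n)$ by the divisor bound. So for $\Re z\ge2$,
\[
J(\half+z)\ll\sum_{n>\sqrt x}n^{-\Re z}\ll x^{-\Re z/4}.
\]
This settles the case $u\ge2$.

Given $u\in[0,2]$, choose numbers $\varepsilon_*$ of modulus $1$ with $\varepsilon_*J(\frac12+u)=|J(\frac12+u)|$, and put
\[
\Psi(z)=\frac{x^{z/4}e^{z^2}}{\cL\,(2+z\cL)^A}\,\E\big[\varepsilon_*\varpi_*J(\half+z)\big].
\]
This function is holomorphic on the strip $0\le\Re z\le2$ and is $O(1)$ on both edges. It tends to $0$ as $|\Im z|\to\infty$, because each $J$ has polynomial growth. By the maximum principle $\Psi(u)\ll1$. That is,
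\[
\E\big[\varpi_*|J(\half+u)|\big]\ll\cL\,(2+u\cL)^Ax^{-u/4}\ll\cL\,x^{-u/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{right_of_half}]
Since $\sigma\cL\to\infty$, Lemmas \ref{decay} and \ref{tight} show that $\Delta(\sigma)\to0$ in probability. By \eqref{comparison}, so does $\log|L(\frac12+\sigma)|-P(\frac12+\sigma)$. By \eqref{P_derivative}, $\E|P(\frac12+\sigma)-P(\frac12)|=o(\sqrt{\log\log C})$. The theorem now follows from Proposition \ref{prime_sum}.
\end{proof}

At the central point we prove more than is needed.

\begin{prp}\label{central}
Let $X_*=\log|L(\frac12)|-P(\frac12)$. Then $\max(X_*,0)$ is tight. Under Hypothesis \ref{hyp}, $X_*$ is tight.
\end{prp}

\begin{proof}
Let $\epsilon>0$. By Lemmas \ref{decay} and \ref{tight} we can fix $R\ge1$ such that, with $\sigma=R/\cL$, we have $\Prob[\Delta(\sigma)>\frac12]\le\epsilon$ for all large $C$. Consider the entire function
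\[
Y(z)=L\Big(\frac12+\frac z{\cL}\Big)M\Big(\frac12+\sigma\Big).
\]
Cauchy's formula on $|z|=3R$, and Proposition \ref{mean_square} with $3R$ in place of $R$, give $\E[\varpi_*\max_{|z|\le2R}|Y(z)|]\ll_R1$. By Lemma \ref{tight} and \eqref{P_derivative}, there is therefore a constant $B$ such that, outside a set of probability at most $3\epsilon$,
\[
\Delta(\sigma)\le\half,\qquad\max_{|z|\le2R}|Y(z)|\le B,\qquad|P(\half+\sigma)-P(\half)|\le B.
\]
We have $L(\frac12)=L(\frac12+\sigma)Y(0)/Y(R)$. So, outside the same set, \eqref{comparison} gives
\[
|Y(R)|\ge\half,\qquad\qquad\log|Y(0)|-B-2\le X_*\le\log|Y(0)|+B+2.
\]
In particular $X_*\le\log B+B+2$, which proves the first assertion.

Now assume Hypothesis \ref{hyp}. There is a fixed $\delta\in(0,1)$ with $\Prob[\gamma_{\min}<\delta/\cL]\le\epsilon$ for all large $C$. Otherwise there would be an increasing sequence $C_j$ along which $\Prob[\gamma_{\min}<1/(j\cL)]>\epsilon$, contrary to the hypothesis. So, after discarding a further set of probability at most $\epsilon$, we may assume that $Y$ has no zero in $|z|<\delta$.

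Consider all holomorphic functions on $|z|<2R$ that are bounded by $B$, have modulus at least $\frac12$ at $R$, and have no zero in $|z|<\delta$. Their moduli at $0$ are bounded below by a constant $c(R,B,\delta)>0$. If not, Montel's theorem would give a locally uniform limit of such functions that vanishes at $0$ but not at $R$, contradicting Hurwitz's theorem. Thus $X_*\ge\log c(R,B,\delta)-B-2$ with probability at least $1-4\epsilon$.
\end{proof}

\begin{proof}[Deduction of Theorems \ref{upper_bound} and \ref{conditional}]
We have $\log|L(\frac12)|=P(\frac12)+X_*\le P(\frac12)+\max(X_*,0)$. So Theorem \ref{upper_bound} and the first assertion of Theorem \ref{conditional} follow from Propositions \ref{prime_sum} and \ref{central}.

Finally, assume the Riemann Hypothesis and \eqref{density}. Fix a non-negative Schwartz function $\phi$, with compactly supported Fourier transform, such that $\phi\ge1$ on $[-1,1]$. All $\gamma$ are real, so \eqref{density} applied to $\phi(u/\delta)$ gives
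\[
\limsup_{C\to\infty}\Prob\Big[\gamma_{\min}\le\frac{2\pi\delta}{\log C}\Big]\le2\delta\int_{\bR}\phi(u)\,du
\]
for every $\delta>0$. This implies Hypothesis \ref{hyp}.
\end{proof}

\end{document}
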